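# Diffusion Monte Carlo on non-compact spaces: optimal time-uniform rates and the stability conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caffarel, Del Moral and de Montella proved that Diffusion Monte Carlo with $N$ walkers converges uniformly in time under Lyapunov conditions, at a rate $N^{-\beta/2}$ with an unspecified $\beta\in(0,1]$. We prove the optimal rate $N^{-1/2}$ and a bias bound $O(1/N)$, under fewer hypotheses and for more test functions. For confining potentials we give a criterion for sub-Gaussian concentration at all times that does not require a stable free motion. It settles their stability conjecture for harmonic oscillators: stability is sufficient but not necessary. It also covers Brownian walkers in general confining wells, including the critical case they left open.

## 1. Setting and previous results

Let $E$ be a measurable space, $P_n$ Markov kernels on $E$, and $G_n:E\to(0,1]$ measurable functions. From an initial law $\eta_0$ define
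$$\Psi_n(\mu)(f)=\frac{\mu(G_nf)}{\mu(G_n)},\qquad \Phi_{n+1}(\mu)=\Psi_n(\mu)P_{n+1},\qquad \eta_{n+1}=\Phi_{n+1}(\eta_n).$$

Diffusion Monte Carlo (DMC) starts from $N$ independent walkers $\xi_0^i\sim\eta_0$. Write $\eta_n^N=\frac1N\sum_i\delta_{\xi_n^i}$. At each step the walkers independently undergo two moves.

* **Selection.** With probability $\varepsilon_nG_n(\xi^i_n)$ set $\hat\xi_n^i=\xi_n^i$. Otherwise draw $\hat\xi^i_n$ from $\Psi_n(\eta_n^N)$. The parameter $\varepsilon_n=\varepsilon_n(\eta^N_n)\in[0,1/\max_iG_n(\xi_n^i)]$ is arbitrary.
* **Mutation.** Draw $\xi_{n+1}^i\sim P_{n+1}(\hat\xi_n^i,\cdot)$.

Let $\mathcal F_n$ be the history up to $\xi_n$. Given $\mathcal F_n$, the $\xi_{n+1}^i$ are independent. The laws of the $\hat\xi_n^i$ average to $\Psi_n(\eta^N_n)$, and those of the $\xi^i_{n+1}$ average to $\Phi_{n+1}(\eta_n^N)$.

The error is $e_n=\eta_n^N-\eta_n$, and $\|\cdot\|_p$ is the $L^p(\mathbb P)$ norm. Constants $C,c>0$ may change from line to line and do not depend on $n$ or $N$.

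**Classical results.** Under uniform mixing conditions, which essentially require compactness, time-uniform bounds $N^{-1/2}$ on the error and $1/N$ on the bias are known [3–6]. For non-compact models there are uniform bounds on the *asymptotic* variance [7, 8], consistency of time averages [9], and error bounds for tempering schemes [10]. The best non-asymptotic results that I know for the present problem are the following two.

**Caffarel, Del Moral and de Montella** [1, Theorem 1] prove $\sup_n\|e_n(f)\|_p\le CN^{-\beta/2}$ for some $\beta\in(0,1]$, and ask whether $\beta<1$ really occurs. They apply this to the harmonic oscillator
$$P(x,\cdot)=\mathcal N(Ax,B),\qquad G(x)=e^{-x^\top Sx/2},\qquad B,S>0,\tag{1}$$
when $A^\top SA<S$. In dimension one they prove divergence for $|A|>1$ and leave $A=1$ open. They conjecture that, for wells centred at the origin, stability of the free motion is necessary and sufficient for uniform convergence.

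**Del Moral and Gerber** [2, Theorem 7.3] treat confining potentials without any stability assumption. For $\varepsilon_n=0$ they show that, with probability at least $1-q$,
$$\max_{n\le T}\|e_n\|_{\rm Kol}\le C\,\epsilon_{N,T,q}\log\big(1+\epsilon_{N,T,q}^{-1}\big),\qquad \epsilon_{N,T,q}=\sqrt{\frac{1+\log(T/q)}N}.\tag{2}$$
Here $\|\cdot\|_{\rm Kol}$ is the supremum over lower orthants of $\mathbb R^d$. For fixed $N$ this bound becomes void as $T\to\infty$.

## 2. New results

Throughout we assume the following local condition.

**(Loc)** There are increasing sets $K_r$ ($r\ge r_1$) with union $E$, a measure $\nu$ with $0<\nu(K_r)<\infty$, and constants $c_r\in(0,1]$ such that, for all $n$, all $x\in K_r$ and all measurable $F\subset K_r$,
$$G_n(x)\ge c_r,\qquad c_r\nu(F)\le P_n(x,F)\le c_r^{-1}\nu(F).$$

### 2.1 Stable free motion

**Theorem 1.** Let $V\ge1$ satisfy $\eta_0(V)<\infty$, and let (Loc) hold with $K_r=\{V\le r\}$. Suppose that, for some $a\in(0,1)$, some $b,r_*>0$ and all $n$,
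$$P_nV\le aV+b,\qquad\text{and}\qquad G_n(x)\le G_n(y)\ \text{ whenever }\ V(x)>\max(V(y),r_*).\tag{3}$$
Then for all $p\ge2$ and $N\ge1$,
$$\sup_n\sup_{|f|\le V^{1/p}}\|e_n(f)\|_p\le\frac{C_p}{\sqrt N},\qquad \sup_n\sup_{|f|\le V^{1/2}}|\mathbb E\,e_n(f)|\le\frac CN .$$

The hypotheses of [1, Theorem 1] imply ours, with $V$ the function called $\bar V$ there. (We read the local bounds of [1] as uniform in time, which is automatic for homogeneous models, and normalise $G_n\le1$.) So $\beta=1$ always.

We do not need the condition $G_{n-1}P_nV/V\to0$ of [1], nor its auxiliary functions $W,\bar W$, nor continuity. The admissible growth of $f$ improves from $V^{1/(4p)}$ to $V^{1/p}$. Neither the rate $N^{-1/2}$ nor the exponent $1/p$ can be improved, as the case $n=0$ shows.

### 2.2 Confining potentials

We now replace (3) by the following condition.

**(C)** As $s\to\infty$, $\sup_n\sup_{K_s^c}G_n\to0$, and $\sup_n\sup_{x\in K_r}P_n(x,K_s^c)\to0$ for each $r$.

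Fix $K=K_r$ with $\eta_0(K)>0$. We will also use a crude recurrence condition, whose constants may grow quickly with $N$.

**(R)** There are $b_N\ge1$ with $\log b_N=o(N)$ and, for each $N\ge2$, an adapted process $\mathcal V_n\ge1$ such that $\mathbb E\mathcal V_0\le b_N$ and
$$\mathbb E[\mathcal V_{n+1}\mid\mathcal F_n]\le\mathcal V_n-\sqrt{\mathcal V_n}+b_N1_{\mathcal A_n},\qquad \mathcal A_n=\{\Phi_{n+1}(\eta_n^N)(K)\ge1/b_N\}.$$

**Theorem 2.** Assume (Loc) and (C). There are $\delta,c,C>0$ such that the following hold, with $\pi_N=\sup_n\mathbb P(\eta_n^N(K)<\delta)$.

**(a)** For $|f|\le1$, $T\ge1$ and $q\in(0,1)$, with probability at least $1-q$,
$$\max_{n\le T}|e_n(f)|\le C\,\epsilon_{N,T,q}.$$
The same holds for $\max_{n\le T}\|e_n\|_{\rm Kol}$ if $E=\mathbb R^d$ and the $P_n$ have Lebesgue densities satisfying $G_{n-1}(x)p_n(x,y)\le\bar q(y)$ with $\bar q$ integrable.

**(b)** For all $p\ge2$,
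$$c\,\pi_N^{1/p}\le\sup_n\sup_{|f|\le1}\|e_n(f)\|_p\le C\big(\sqrt{p/N}+\pi_N^{1/p}\big).$$
In particular, DMC converges uniformly in time on bounded functions if and only if $\pi_N\to0$.

**(c)** If (R) holds, then $\pi_N\le Ce^{-cN}$, and for all $|f|\le1$ and $t>0$,
$$\sup_n\mathbb P(|e_n(f)|>t)\le Ce^{-cNt^2},\qquad\sup_n|\mathbb E\,e_n(f)|\le C/N.\tag{4}$$

The hypotheses of (a) differ from those of [2]. They hold for every oscillator (1), with $\bar q(y)=Ce^{-c|y|^2}$, so for these models (a) removes the extra logarithm in (2). Part (c) has no restriction on the time horizon.

### 2.3 Gaussian mutations

Let $E=\mathbb R^d$, $P(x,\cdot)=\mathcal N(Ax,B)$ with $B>0$, and $G=e^{-U}$ with $U\ge0$. Assume that $\eta_0(e^{\kappa|x|})<\infty$ for some $\kappa>0$.

Say that DMC is **uniformly optimal** if (4) holds and if, for every measurable $f$ of polynomial growth, every $p\ge2$ and every $N\ge2$,
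$$\sup_n\|e_n(f)\|_p\le C_{p,f}N^{-1/2},\qquad\sup_n|\mathbb E\,e_n(f)|\le C_f/N.$$

Say that DMC **escapes** if, for every $N\ge2$, $\min_i|\xi_n^i|\to\infty$ almost surely. Then $\eta_n^N(G)\to0$, whereas $\inf_n\eta_n(G)>0$ (Section 6.1). So uniform convergence fails even for the bounded function $G$.

**Theorem 3.** Consider the oscillator (1), and let $\operatorname{spr}A$ be the spectral radius of $A$.

**(a)** If $\operatorname{spr}A<1$, DMC is uniformly optimal.

**(b)** If $A^\top SA\le S$, for example if $A=I$, DMC is uniformly optimal.

**(c)** If $\operatorname{spr}A>1$, DMC escapes.

**(d)** Let $A=\begin{pmatrix}1&0\\0&0\end{pmatrix}$ and $B=\begin{pmatrix}1&2\\2&5\end{pmatrix}$. DMC is uniformly optimal for $S=I$, and it escapes for $S=\begin{pmatrix}1&-1\\-1&2\end{pmatrix}$.

So for quadratic wells the conjecture of [1] is true for sufficiency and false for necessity. In dimension one, uniform convergence holds exactly when $|A|\le1$. In higher dimension, (d) shows that no condition on the free motion alone can be necessary and sufficient.

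**Theorem 4.** Let $A=I$. DMC is uniformly optimal in each of the following cases.

**(i)** $U\in C^2$ and, as $|x|\to\infty$,
$$U\to\infty,\qquad\liminf|\nabla U|>0,\qquad|\nabla U|=o(U),\qquad\|\nabla^2U\|=o(|\nabla U|).$$

**(ii)** $U(x)=\varphi(|x|)$, where $\varphi$ is nondecreasing and $C^1$, and $r\varphi'(r)\to\infty$.

This is DMC without a guiding function for a Schrödinger operator, at a fixed time step. Case (i) includes all nonnegative polynomials whose top-degree part is positive away from the origin, such as multi-well potentials and coupled anharmonic oscillators. Case (ii) includes wells that grow only slightly faster than $\log|x|$.

I do not classify all oscillators with $\operatorname{spr}A=1$ in dimension $d\ge2$, and I do not track how the constants depend on the dimension or the time step.

## 3. Linear stability

Put $\lambda_n=\eta_n(G_n)\le1$ and define
$$R_n=\lambda_{n-1}^{-1}G_{n-1}P_n,\qquad R_{k,n}=R_{k+1}\cdots R_n,$$
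$$h_{k,n}=R_{k,n}1,\qquad D_{k,n}f=R_{k,n}(f-\eta_n(f)).$$
Then $\eta_kR_{k,n}=\eta_n$, $\eta_k(h_{k,n})=1$, $\eta_k(D_{k,n}f)=0$ and $D_{k,j}D_{j,n}=D_{k,n}$.

In Sections 3 and 4, $W\ge1$ is a function that is bounded on each $K_r$ and satisfies the following.

* **(W1)** As $s\to\infty$, $\sup_n\eta_n(W1_{K_s^c})\to0$, and $\sup_n\sup_{K_r}P_n(W1_{K_s^c})\to0$ for each $r$.
* **(W2)** As $s\to\infty$, $\sup_n\sup_{K_s^c}G_n/W\to0$.
* **(W3)** For some $\theta\in(0,1)$ and $r_0$, and all $n$, $R_nW\le\theta W$ outside $K_{r_0}$.

By (W1) and (Loc), $\lambda_*:=\inf_n\lambda_n>0$, $\sup_n\eta_n(W)<\infty$ and $\sup_n\sup_{K_r}R_nW<\infty$.

The next lemma is a variant of results in [7, 11]. We give a direct proof using a weighted norm in the style of Hairer and Mattingly [12].

**Lemma 5.** There is $\rho<1$ such that, for all $k\le n$ and $|f|\le W$,
$$h_{k,n}\le CW,\qquad|D_{k,n}f|\le C\rho^{n-k}W.$$
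Moreover, $\inf_{k\le n}\inf_{K_r}h_{k,n}>0$ for each $r$.

*Proof.* Fix $n$ and write $h_j=h_{j,n}$. By (Loc), for $x\in K_s$,
$$c_s^2\,\nu(\cdot\cap K_s)\le R_j(x,\cdot\cap K_s)\le(\lambda_*c_s)^{-1}\nu(\cdot\cap K_s).\tag{5}$$

*Step 1: upper bound.* Let $M_j=\sup h_j/W$, so $M_n\le1$. Choose $s\ge r_0$ such that, for all $j$, $\eta_j(K_s)\ge\frac12$ and $R_j(W1_{K_s^c})\le\theta$ on $K_{r_0}$. Then
$$1=\eta_{j-1}(R_jh_j)\ge\tfrac12c_s^2\,\nu(h_j1_{K_s}).$$
So (5) gives $h_{j-1}\le C+\theta M_j$ on $K_{r_0}$. Outside $K_{r_0}$, (W3) gives $h_{j-1}\le\theta M_jW$. Hence $M_{j-1}\le C+\theta M_j$, and $h_j\le MW$ for a constant $M$.

*Step 2: decay at infinity.* We have $R_jW\le\theta W+CG_{j-1}$ and $R_j1\le G_{j-1}/\lambda_*$. By induction, $R_{j,j+m}W\le\theta^mW+C_mG_j$. Thus $h_j\le M(\theta^mW+C_mG_j)$ if $j+m\le n$, while $h_j\le\lambda_*^{-m}G_j$ if $j<n<j+m$. Since $m$ is arbitrary, (W2) shows that $\sup_{K_s^c}h_j/W\to0$ as $s\to\infty$, uniformly in $j<n$.

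*Step 3: lower bound.* Take any $s$ so large that $M\eta_j(W1_{K_s^c})\le\frac14$ for all $j$. Then
$$\eta_{j-1}\big(1_{K_s}R_j(h_j1_{K_s})\big)\ge1-\eta_{j-1}(h_{j-1}1_{K_s^c})-\eta_j(h_j1_{K_s^c})\ge\tfrac12 .$$
By (5), $\nu(h_j1_{K_s})\ge\lambda_*c_s/2$, and so $h_{j-1}\ge\lambda_*c_s^3/2$ on $K_s$. Since $h_n=1$, this proves the last assertion.

*Step 4: contraction.* By (W3) and Step 3, $R_jW\le\theta W+b'h_{j-1}$ for some $b'\ge1$. Choose $s\ge r_0$ as in Step 3, and large enough that $5b'h_{j-1}\le\frac{1-\theta}2W$ outside $K_s$. Set
$$\nu_j=\nu(\cdot\cap K_s)/\nu(h_j1_{K_s}).$$
Then $\nu_j(h_j)=1$ and $\nu_j(W)\le C$. Choose $\alpha\in(0,1)$ so small that $R_j(x,\cdot)\ge\alpha h_{j-1}(x)\nu_j$ for $x\in K_s$, and that $\beta=\alpha/(2b')$ satisfies $\beta\nu_j(W)\le1$.

Suppose $|g|\le h_j+\beta W$, and put $g'=R_jg-\alpha\nu_j(g)h_{j-1}$. On $K_s$ the kernel $R_j-\alpha h_{j-1}\nu_j$ is nonnegative, so
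$$|g'|\le(1-\alpha)h_{j-1}+\beta R_jW\le(1-\tfrac\alpha2)h_{j-1}+\theta\beta W.$$
Outside $K_s$, using $|\nu_j(g)|\le2$ and $\frac52\alpha=5b'\beta$,
$$|g'|\le(1+2\alpha)h_{j-1}+\theta\beta W\le(1-\tfrac\alpha2)h_{j-1}+\tfrac{1+\theta}2\beta W.$$
Thus $|g'|\le\rho(h_{j-1}+\beta W)$ with $\rho=\max(1-\frac\alpha2,\frac{1+\theta}2)$.

Iterate from $g=\beta f$ at time $n$. This gives a constant $t$ such that $g_k=\beta R_{k,n}f-th_k$ satisfies $|g_k|\le C\rho^{n-k}W$. Finally, $\beta D_{k,n}f=g_k-\eta_k(g_k)h_k$. ∎

## 4. A closed inequality for the error

Let $\Delta_0=e_0$ and $\Delta_n=\eta_n^N-\Phi_n(\eta_{n-1}^N)$. Conditional symmetrisation and the inequalities of Khintchine and Jensen give
$$\|\Delta_n(f)\|_p\le2\sqrt{p/N}\,\big(\mathbb E\,\eta_n^N(|f|^p)\big)^{1/p},\qquad p\ge2.\tag{6}$$

The exponent $\beta$ of [1] comes from negative moments of $\eta_k^N(h_{k,n})$. We avoid these moments by contracting the error over a time window of fixed length.

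Fix $K=K_r$, $\delta\in(0,1)$ and $L\ge1$. Call $\mu$ *good* if $\mu(K)\ge\delta$ and $\mu(W)\le L$. Fix a horizon $T\le\infty$. With suprema over times $n\le T$ and functions $|f|\le W$, set
$$\mathcal E_p=\sup\|e_n(f)\|_p,\qquad\sigma_p=\sup\|\Delta_n(f)\|_p,$$
$$\pi=\sup\mathbb P(\eta_n^N\text{ is not good}),\qquad\tau_p=\sup\|(\eta_n^N(W)-L)_+\|_p .$$

**Proposition 6.** With $C$ independent of $p\ge2$, $N$ and $T$,
$$\mathcal E_p\le C(\sigma_p+\pi^{1/p}+\tau_p),\qquad\sup|\mathbb E\,e_n(f)|\le C\mathcal E_2^2 .$$

*Proof.* For $|f|\le W$ we always have
$$|e_n(f)|\le C+(\eta_n^N(W)-L)_+.\tag{7}$$
So in the first claim we may assume that $\tau_p$ and $\mathcal E_p$ are finite.

Put $\omega_j=\lambda_j/\eta_j^N(G_j)$. Then $\eta_j^N=\Delta_j+\omega_{j-1}\eta^N_{j-1}R_j$. Fix $m\ge1$, and let $k=(n-m)_+$ and $\Pi_j=\omega_j\cdots\omega_{n-1}$. Iteration gives
$$\eta_n^N=\sum_{j=k+1}^n\Pi_j\Delta_jR_{j,n}+\Pi_k\eta_k^NR_{k,n}.$$
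Apply this to $f-\eta_n(f)$ and to $1$:
$$e_n(f)=X_f+\Pi_ke_k(D_{k,n}f),\qquad1=X+\Pi_k\eta_k^N(h_{k,n}),$$
where $X_f=\sum_j\Pi_j\Delta_j(D_{j,n}f)$ and $X=\sum_j\Pi_j\Delta_j(h_{j,n})$.

Let $\Omega$ be the event that $\eta_k^N,\dots,\eta_n^N$ are all good. On $\Omega$ we have $\Pi_j\le(\delta c_r)^{-m}$, so Lemma 5 gives
$$\|X_f1_\Omega\|_p+\|X1_\Omega\|_p\le C_m\sigma_p.$$
On $\Omega$, Lemma 5 also gives $\eta_k^N(h_{k,n})\ge c$ and $|e_k(D_{k,n}f)|\le C$, with constants **independent of $m$**. Hence $\Pi_k\le(1+|X|)/c$, and
$$|e_n(f)|\le|X_f|+C|X|+C|e_k(D_{k,n}f)|\qquad\text{on }\Omega .$$
Outside $\Omega$ use (7) and $\mathbb P(\Omega^c)\le(m+1)\pi$. We obtain
$$\|e_n(f)\|_p\le C_m(\sigma_p+\pi^{1/p})+\tau_p+C\|e_k(D_{k,n}f)\|_p .$$
The last term is at most $C\sigma_p$ if $k=0$, and at most $C\rho^m\mathcal E_p$ otherwise. Choose $m$ with $C\rho^m\le\frac12$ and take suprema. This proves the first claim.

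For the bias, let $\bar e_n(f)=\mathbb E[e_n(f)\mid\mathcal F_{n-1}]$. Since $1/\omega_{n-1}=1+e_{n-1}(G_{n-1})/\lambda_{n-1}$,
$$\bar e_n(f)=\omega_{n-1}e_{n-1}(D_{n-1,n}f)=e_{n-1}(D_{n-1,n}f)-\frac{\bar e_n(f)\,e_{n-1}(G_{n-1})}{\lambda_{n-1}}.\tag{8}$$
Apply (8) at time $j$ to $D_{j,n}f$. Cauchy–Schwarz and Lemma 5 give
$$|\mathbb E\,e_j(D_{j,n}f)-\mathbb E\,e_{j-1}(D_{j-1,n}f)|\le C\rho^{n-j}\mathcal E_2^2 .$$
Sum over $j$ and use $\mathbb E\,e_0=0$. ∎

## 5. Proof of Theorem 1

Constants in this section may depend on $p$. Replace $V$ by $\max(V,r_*)$ and increase $b$. We may then assume that $V(x)>V(y)$ implies $G_n(x)\le G_n(y)$.

Let $W=V^{1/p}$. By Jensen's inequality, $P_nW\le a^{1/p}W+b^{1/p}$. As in [1], Chebyshev's association inequality shows that selection does not increase the mean of $V$ or of $W$. Therefore
$$\Phi_n(\mu)(V)\le a\mu(V)+b,\qquad\Phi_n(\mu)(W)\le a^{1/p}\mu(W)+b^{1/p}.\tag{9}$$
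In particular, $\eta_n(V)$ and $\mathbb E\,\eta_n^N(V)$ are at most $v:=\eta_0(V)+b/(1-a)$.

Condition (W1) follows from $W1_{K_s^c}\le s^{1/p-1}V$, and (W2) is clear. For (W3), note that
$$\lambda_n\ge G_n(x)\,\eta_n(V<V(x))\ge G_n(x)\big(1-v/V(x)\big).$$
So where $V>v$ we have
$$R_{n+1}W/W\le(a^{1/p}+b^{1/p}/W)/(1-v/V),$$
and the right side tends to $a^{1/p}<1$ as $V\to\infty$.

Take $T=\infty$. By (6), $\sigma_p\le CN^{-1/2}$. By (9),
$$\eta_n^N(W)\le L_0+\sum_{j=0}^na^{(n-j)/p}|\Delta_j(W)|,\qquad L_0=\eta_0(W)+\frac{b^{1/p}}{1-a^{1/p}} .$$
Hence $\|(\eta_n^N(W)-L_0)_+\|_p\le CN^{-1/2}$.

Take $L=L_0+1$, $\delta=\frac12$ and $K=K_r\supset\{W\le2L\}$. Every $\mu$ with $\mu(W)\le L$ is good. So Markov's inequality gives $\pi^{1/p}+\tau_p\le CN^{-1/2}$. Proposition 6 now gives the error bound, and with $p=2$ the bias bound. ∎

## 6. Proof of Theorem 2

### 6.1 Walkers in $K$ multiply when they are rare

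**Lemma 7.** There is $\delta>0$ such that $\eta_0(K)\ge4\delta$ and, for all $n$ and $\mu$,
$$\Phi_{n+1}(\mu)(K)\ge4\min(\mu(K),\delta).$$

*Proof.* Let $\kappa=c_r^2\nu(K)$. Then $\Phi_{n+1}(\mu)(K)\ge\kappa\mu(K)/\mu(G_n)$, which suffices if $\mu(G_n)\le\kappa/4$.

Fix $s\ge r$ such that every $G_n$ is at most $\kappa/8$ outside $K_s$. If $\mu(G_n)>\kappa/4$, then $\mu(K_s)\ge\kappa/8$, so $\Phi_{n+1}(\mu)(K)\ge c_s^2\nu(K)\kappa/8$. Now take $\delta$ small. ∎

It follows that $\eta_n(K)\ge4\delta$ for all $n$, so $\lambda_*>0$. For $n\ge1$ we also have
$$\eta_n(K_s^c)\le\lambda_*^{-1}\sup_xG_{n-1}(x)P_n(x,K_s^c).$$
So (C) implies (W1)–(W3) with $W=1$. Proposition 6 with $L=1$, together with (6), gives for every horizon
$$\mathcal E_p\le C\big(\sqrt{p/N}+\pi^{1/p}\big).\tag{10}$$
This is the upper bound in (b). The lower bound holds because $|e_n(1_K)|\ge3\delta$ when $\eta_n^N(K)<\delta$.

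Since $e^{-x}\le x^{-1/2}$, inequality (10) also shows that
$$\pi\le Ce^{-cN}\quad\Longrightarrow\quad\mathcal E_p\le C\sqrt{p/N}\ \text{ for all }p\ge2.\tag{11}$$
By Markov's inequality, optimised in $p$, these moment bounds imply the tail bound $Ce^{-cNt^2}$.

Let $Z_n=N\eta_n^N(K)$ and $Y_n=e^{-Z_n}$. Given $\mathcal F_n$, $Z_{n+1}$ is a sum of independent Bernoulli variables. Since $1-e^{-1}\ge\frac12$, Lemma 7 gives
$$\mathbb E[Y_{n+1}\mid\mathcal F_n]\le\exp\big(-\tfrac N2\Phi_{n+1}(\eta_n^N)(K)\big)\le Y_n^2+e^{-2\delta N}.\tag{12}$$
Likewise $\mathbb EY_0\le e^{-2\delta N}$. Using $Y_n^2\le Y_n$, we get
$$\mathbb P(\eta_n^N(K)<\delta)\le e^{\delta N}\,\mathbb EY_n\le(n+1)e^{-\delta N}.\tag{13}$$

### 6.2 Part (a)

If $T>e^{\delta N/2}$, then $\epsilon_{N,T,q}\ge\sqrt{\delta/2}$ and the claim is trivial. Otherwise (13) and (11) apply up to time $T$, and a union bound over $n\le T$ proves the claim for a fixed $f$.

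For the Kolmogorov norm, write $e_n=\Delta_n+\Phi_n(\eta_{n-1}^N)-\eta_n$ and $q_n(x,y)=G_{n-1}(x)p_n(x,y)$. For $n\ge1$,
$$\|e_n\|_{\rm Kol}\le\|\Delta_n\|_{\rm Kol}+\frac2{\lambda_*}\int|e_{n-1}(q_n(\cdot,y))|\,dy .$$
By Minkowski's inequality, the integral has $L^p$ norm at most $\mathcal E_p\int\bar q$.

Orthants form a Vapnik–Chervonenkis class. Conditionally on the past, symmetrisation and Dudley's entropy bound show that $\|\Delta_n\|_{\rm Kol}$ has mean at most $C_dN^{-1/2}$. McDiarmid's inequality then bounds its $L^p$ norm by $C_d\sqrt{p/N}$. These tools need independence but not identical laws. The same union bound finishes the proof.

### 6.3 Part (c)

Write $b=b_N$. The next lemma uses time-dependent concave functions, as in the theory of subgeometric drift [13].

**Lemma 8.** Under (R), $\mathbb E\min(1,\mathcal V_n/T)\le4b/\sqrt T$ for all $n$ and $T\ge1$. Consequently $\mathbb E\mathcal V_n^{1/4}\le5b$.

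*Proof.* Let $\ell_t=(\sqrt T+t/2)^2$ and $F_t(v)=\min(1,v/\ell_t)$. Since $\ell_t/\ell_{t+1}\ge1-\ell_{t+1}^{-1/2}$, we have $(v-\sqrt v)/\ell_t\le v/\ell_{t+1}$ for $1\le v\le\ell_{t+1}$. Therefore
$$\mathbb E[F_t(\mathcal V_{j+1})\mid\mathcal F_j]\le F_{t+1}(\mathcal V_j)+b/\ell_t,$$
the case $\mathcal V_j>\ell_{t+1}$ being trivial. Iterating,
$$\mathbb EF_0(\mathcal V_n)\le\frac bT+b\sum_{t\ge0}\frac1{\ell_t}\le\frac{2b}T+\frac{2b}{\sqrt T}.$$
The moment bound follows from $\mathbb P(\mathcal V_n^{1/4}\ge t)\le4b/t^2$ for $t\ge1$. ∎

Let $T=\lceil e^{\delta N/2}\rceil$ and $M=\lceil Nb\rceil$. Times $n\le T$ are covered by (13). For $n>T$, put $k=n-T$ and $s_j=\sum_{i=k}^{j-1}1_{\mathcal A_i}$.

*The events $\mathcal A_i$ occur often.* By (R), $\mathcal V_j+(j-k)-bs_j$ is a supermartingale for $j\ge k$. Stop it at $\tau=n\wedge\inf\{j:s_j=M\}$. This gives $\mathbb E[\tau-k\mid\mathcal F_k]\le\mathcal V_k+bM$. On $\{s_n<M\}$ we have $\tau-k=T$. So by Lemma 8,
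$$\mathbb P(s_n<M)\le\mathbb E\min(1,\mathcal V_k/T)+bM/T\le e^{-\delta N/4+o(N)} .$$

*Many occurrences repopulate $K$.* If $Z_j\ge1$, then $Y_j^2\le e^{-1}Y_j$. If $Z_j=0$ and $\mathcal A_j$ holds, the middle term of (12) is at most $e^{-1/(2b)}Y_j$. So in all cases
$$\mathbb E[Y_{j+1}\mid\mathcal F_j]\le e^{-1_{\mathcal A_j}/(2b)}\,Y_j+e^{-2\delta N}.$$
Let $\Lambda_j=\exp(-(M-s_j)_+/(2b))\le1$. Then $\Lambda_{j+1}$ is $\mathcal F_j$-measurable and $\Lambda_{j+1}e^{-1_{\mathcal A_j}/(2b)}\le\Lambda_j$. Hence, using $4\delta\le1$,
$$\mathbb E[\Lambda_nY_n]\le e^{-N/2}+Te^{-2\delta N}\le(T+1)e^{-2\delta N}.$$
Since $\Lambda_n=1$ on $\{s_n\ge M\}$,
$$\mathbb P\big(\eta_n^N(K)<\delta,\ s_n\ge M\big)\le(T+1)e^{-\delta N}.$$

Together these bounds give $\pi_N\le Ce^{-cN}$. Now (11) and Proposition 6, with infinite horizon, give (4). ∎

## 7. Gaussian mutations: convergence

Write $\xi_n^i=A\hat\xi_{n-1}^i+\zeta_n^i$, with independent $\zeta_n^i\sim\mathcal N(0,B)$. Let $\Xi_n=\max_i|\zeta_n^i|$.

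In Theorems 3 and 4, $U$ is continuous and $U/\log|x|\to\infty$. In case (i) we even have $U\ge c|x|-C$. Indeed, along a unit-speed path of steepest descent, $U\ge0$ decreases at rate at least $c$ until the path enters a fixed ball.

So (Loc) and (C) hold with balls and Lebesgue measure. Also, $G\cdot Pf$ is bounded whenever $f$ has polynomial growth.

**Lemma 9.** Suppose that (R) holds, and that $\sup_n\mathbb E\,\eta_n^N(|x|^j)\le N^{C_j}$ for all $j\ge1$ and $N\ge2$. Then DMC is uniformly optimal.

*Proof.* Theorem 2 gives (4) and $\pi_N\le Ce^{-cN}$. Time $0$ is covered by (6), so let $n\ge1$ and $\Omega=\{\eta^N_{n-1}(K)\ge\delta\}$.

On $\Omega$ we have $\omega_{n-1}\le C$, and hence $\Phi_n(\eta_{n-1}^N)(|x|^j)\le C_j$. Therefore
$$\mathbb E\,\eta_n^N(|x|^j)\le C_j+\big(\pi_N\,\mathbb E\,\eta_n^N(|x|^{2j})\big)^{1/2}\le C_j' .$$

Let $f$ have polynomial growth. Then $\eta_n(f)$ and $D_{n-1,n}f$ are bounded uniformly in $n$, and $\|e_n(f)\|_{2p}\le C_{p,f}$. Write $e_n(f)=\Delta_n(f)+\bar e_n(f)$. The first equality in (8) gives
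$$\|e_n(f)\|_p\le\|\Delta_n(f)\|_p+C\|e_{n-1}(D_{n-1,n}f)\|_p+\pi_N^{1/(2p)}\|e_n(f)\|_{2p}\le C_{p,f}N^{-1/2}.$$
The second equality in (8), together with (4) and Cauchy–Schwarz, bounds the bias by $C_f/N$. ∎

### 7.1 Proof of Theorem 3(a)

Choose a norm with $|Ax|_*\le a|x|_*$, where $0<a<1$. Let $M_n=\max_i|\xi_n^i|_*$. Selection cannot increase this maximum, so $M_{n+1}\le aM_n+C\Xi_{n+1}$.

Fix $k\ge1$. By convexity, $M_{n+1}^k\le aM_n^k+C_k\Xi_{n+1}^k$. Also $\mathbb E\,\Xi_n^k\le C_k(\log N)^{k/2}$. Put
$$\mathcal V_n=4(1-a)^{-2}(1+M_n^k),$$
so that $\sqrt{\mathcal V_n}\le\frac{1-a}2\mathcal V_n$. With $b'=C_k(\log N)^{k/2}$,
$$\mathbb E[\mathcal V_{n+1}\mid\mathcal F_n]\le a\mathcal V_n+b'\le\mathcal V_n-\sqrt{\mathcal V_n}+b'\,1_{\{\mathcal V_n\le2b'/(1-a)\}} .$$
On the last event, all walkers lie within $C\sqrt{\log N}$ of the origin, so $\Phi_{n+1}(\eta_n^N)(K)\ge N^{-C}$. Moreover $\mathbb E\mathcal V_0\le CN$.

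Thus (R) holds with $b_N$ polynomial in $N$. Since $k$ is arbitrary, Lemma 8 supplies the moment bounds needed in Lemma 9. ∎

This proof does not use the quadratic form of $U$. It applies to every continuous $U\ge0$ with $U/\log|x|\to\infty$.

### 7.2 The restoring force of selection

When $A=I$, only selection can bring the walkers back. We quantify its effect by an inequality whose right side does not contain the normalisation $\mu(G)$.

**Lemma 10.** Let $V\ge0$, and suppose that $U$ is a nondecreasing function of $V$. Put
$$\gamma(x,y)=|V(x)-V(y)|\,\big(1-e^{-|U(x)-U(y)|}\big).$$
Then, for every finitely supported probability measure $\mu$,
$$\mu(V)-\Psi(\mu)(V)\ge\frac14\iint\gamma\,d\mu\,d\mu .$$

*Proof.* Let $H=\{V>v\}$ and suppose that $t=\mu(H)\in(0,1)$. Rescale $G$ so that, on the support of $\mu$, $G\le1$ on $H$ and $G\ge1$ outside $H$. Put
$$\alpha=\mu((1-G)1_H)\le t,\qquad\beta=\mu((G-1)1_{H^c}).$$
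Then
$$\mu(H)-\Psi(\mu)(H)=\frac{t\beta+(1-t)\alpha}{1+\beta-\alpha}\ge\frac{t\beta+(1-t)\alpha}{1+\beta}\ge\max\Big\{(1-t)\alpha,\ \frac{t\beta}{1+\beta}\Big\}.$$
For $x\notin H$ and $y\in H$ we have $1-G(y)/G(x)\le(1-G(y))+(1-1/G(x))$. Jensen's inequality for $z\mapsto z/(1+z)$ then gives
$$\int_{H^c}\int_H\Big(1-\frac{G(y)}{G(x)}\Big)\mu(dy)\mu(dx)\le(1-t)\alpha+\frac{t\beta}{1+\beta}\le2\big(\mu(H)-\Psi(\mu)(H)\big).$$
The two outer terms are unchanged by rescaling $G$, and they vanish if $t\in\{0,1\}$. Integrate over $v\ge0$. The left side becomes $\frac12\iint\gamma\,d\mu\,d\mu$. ∎

With $\zeta\sim\mathcal N(0,B)$, define
$$\Gamma(x)=\inf_y\mathbb E\,\gamma(x+\zeta,y),\qquad\tilde V(x)=\mathbb EV(x+\zeta)-\tfrac18\Gamma(x).$$
Given the selected walkers, $\gamma(\xi_{n+1}^i,\xi_{n+1}^j)$ has mean at least $\Gamma(A\hat\xi_n^i)$ for $i\ne j$. Since $(N-1)/N\ge\frac12$, Lemma 10 yields
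$$\mathbb E[\Psi(\eta_{n+1}^N)(V)\mid\mathcal F_n]\le\Psi(\eta_n^N)(\tilde V\circ A).\tag{14}$$

**Lemma 11.** Let $k\ge3$ be an integer. Take $V=(1+U)^k$ in case (i) of Theorem 4, and $V=(1+|x|^2)^k$ in case (ii). There are $b_0,C_1\ge1$ such that
$$\tilde V\le V-2\sqrt V+b_0,\qquad\text{and}\qquad G(y)V(y)\le C_1G(x)V(x)\ \text{ whenever }V(y)\ge V(x).$$

*Proof.* The product $GV$ is a positive, continuous, eventually decreasing function of $V$. This gives the second claim.

Let $w=|\nabla V|$. Define $s=\min(1,|\nabla U|)$ in case (i), and $s(x)=\min(1,\inf_{r\ge|x|-3}\varphi'(r))$ in case (ii). We claim that, as $|x|\to\infty$:

1. $\sqrt V=o(ws)$ and $\mathbb EV(x+\zeta)-V(x)=o(ws)$.
2. Let $u=\nabla V(x)/w(x)$. If $|x|$ is large, $|z|\le3$ and $\pm\langle u,z\rangle\ge2$, then
$$\pm\big(V(x+z)-V(x)\big)\ge w(x),\qquad\pm\big(U(x+z)-U(x)\big)\ge s(x).$$

In case (i), $s$ is bounded below at infinity, $w/\sqrt V\to\infty$, and $\|\nabla^2V\|=o(w)$. In particular, $\|\nabla^2V\|\le C(1+w)$ everywhere. Gronwall's lemma gives $1+w(x+z)\le(1+w(x))e^{C|z|}$. By Taylor's formula, uniformly in $z$,
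$$V(x+z)=V(x)+\langle\nabla V(x),z\rangle+o(w(x))\,|z|^2e^{C|z|}.$$
In the same way, $U(x+z)=U(x)+\langle\nabla U(x),z\rangle+o(|\nabla U(x)|)$ for $|z|\le3$. Since $\nabla U$ and $\nabla V$ have the same direction, claims 1 and 2 follow.

In case (ii), $w\sim2k|x|^{2k-1}$, $|x|s(x)\to\infty$ and $\mathbb EV(x+\zeta)-V(x)=O(|x|^{2k-2})$. This gives claim 1. Claim 2 follows from $|x+z|-|x|=\langle u,z\rangle+O(1/|x|)$ for $|z|\le3$.

Now fix $y$. Use claim 2 with the sign $+$ if $V(y)\le V(x)$, and with the sign $-$ otherwise. It shows that $\gamma(x+\zeta,y)\ge w(1-e^{-s})\ge ws/2$, with a probability that is bounded below uniformly in $x$ and $y$. So $\Gamma\ge c\,ws$ at infinity. By claim 1, $\tilde V\le V-2\sqrt V$ outside a ball. On that ball $\tilde V$ is bounded above. ∎

**Proof of Theorems 3(b) and 4.** The quadratic well satisfies the conditions of case (i). In both theorems $V(Ax)\le V(x)$. Put
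$$X_n=\Psi(\eta_n^N)(V),\qquad m_n=\min_iV(\xi_n^i).$$
The function $v-2\sqrt v$ is increasing on $[1,\infty)$. So (14) and Lemma 11 give
$$\mathbb E[X_{n+1}\mid\mathcal F_n]\le X_n-2\sqrt{m_n}+b_0\le X_n-\sqrt{m_n}+b_01_{\{m_n\le b_0^2\}} .$$
The second part of Lemma 11 gives $X_n\le C_1Nm_n$. Hence $\mathcal V_n=C_1NX_n$ satisfies $\sqrt{\mathcal V_n}\le C_1N\sqrt{m_n}$, and
$$\mathbb E[\mathcal V_{n+1}\mid\mathcal F_n]\le\mathcal V_n-\sqrt{\mathcal V_n}+C_1Nb_01_{\{m_n\le b_0^2\}} .$$

If $m_n\le b_0^2$, a walker minimising $V$ lies in a fixed ball and has weight at least $1/N$ under $\Psi(\eta_n^N)$. So $\Phi_{n+1}(\eta_n^N)(K)\ge c/N$. Also $\mathbb E\mathcal V_0\le C_1N\eta_0(V)$, which is finite because $\log V=o(|x|)$. Thus (R) holds with $b_N=CN$.

Finally, for $k\ge4j$,
$$\mathbb E[\eta_{n+1}^N(|x|^j)\mid\mathcal F_n]\le C\,\Psi(\eta_n^N)(V^{1/4})\le C\mathcal V_n^{1/4}.$$
Lemmas 8 and 9 complete the proof. ∎

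## 8. Gaussian mutations: escape

In this section $N\ge2$ is fixed, and constants may depend on it. Let $\mathrm{Esc}=\{\min_i|\xi_n^i|\to\infty\}$.

**Lemma 12.** Suppose there is a nonempty open set $O$ such that, for every $k$, $\mathbb P(\mathrm{Esc}\mid\mathcal F_k)\ge\frac12$ on the event that all $\xi_k^i$ lie in $O$. Then $\mathbb P(\mathrm{Esc})=1$.

*Proof.* Fix $R$ and suppose that $\min_i|\xi_k^i|\le R$. Since $G\to0$ at infinity, there is a ball, depending only on $R$ and $N$, whose complement has $\Psi(\eta_k^N)$-mass at most $1/(2N)$. So with probability at least $\frac12$, all selected walkers lie in that ball. They then all move into $O$ with probability bounded below.

Thus $\mathbb P(\mathrm{Esc}\mid\mathcal F_k)\ge c(R)>0$ whenever $\min_i|\xi_k^i|\le R$. Outside $\mathrm{Esc}$, this happens infinitely often for some integer $R$. But Lévy's zero–one law gives $\mathbb P(\mathrm{Esc}\mid\mathcal F_k)\to0$ almost surely outside $\mathrm{Esc}$. ∎

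**Proof of Theorem 3(c).** We extend the one-dimensional argument of [1]. Let $z\in\mathbb C^d$ be a unit left eigenvector of $A$ whose eigenvalue has modulus $\varrho>1$. Put $m_n=\min_i|z^\top\xi_n^i|$. Then $m_{n+1}\ge\varrho m_n-\Xi_{n+1}$, so
$$\varrho^{-(n-k)}m_n\ge m_k-\sum_{j\ge1}\varrho^{-j}\Xi_{k+j}.$$
By Markov's inequality, Lemma 12 applies with
$$O=\{x:|z^\top x|>1+2\,\mathbb E\Xi_1/(\varrho-1)\}.\qquad∎$$

**Proof of Theorem 3(d).** The case $S=I$ follows from (b). For the other matrix,
$$U(Ax+\zeta)=\tfrac12x_1^2+x_1\chi+U(\zeta),\qquad\chi=\zeta_1-\zeta_2.\tag{15}$$
Here $\operatorname{Var}\chi=2$ and $\operatorname{Cov}(\zeta_1,\chi)=-1$, so $\mathbb E[\zeta_1\mid\chi]=-\chi/2$.

Let $J_n$ be the first coordinate of the noise $\zeta_n^i$ for which $\chi_n^i$ is smallest. Then $|J_n|\le\Xi_n$, and
$$\mu:=\mathbb EJ_n=-\tfrac12\,\mathbb E\min_i\chi_n^i>0.$$
We show that far to the right the cloud usually moves by $J_n$, so that selection pushes it outwards.

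Let $\hat{\mathcal F}_n$ be the history including the selection at time $n$. Let $m_n$ be the smallest first coordinate of the $\hat\xi_n^i$. Let $\mathcal C_n$ be the event that all $\hat\xi_n^i$ equal the walker $\xi_n^j$ with the lowest value of $U$. As $R\to\infty$, uniformly in $n$ and in the past:

1. On $\{m_{n-1}\ge R\}$, we have $\mathbb P(\mathcal C_n\mid\hat{\mathcal F}_{n-1})\to1$.
2. On $\mathcal C_{n-1}\cap\{m_{n-1}\ge R\}$, we have $\mathbb P(m_n-m_{n-1}=J_n\mid\hat{\mathcal F}_{n-1})\to1$.

For claim 1, let $x_1\ge R$. By (15),
$$\sup_t\mathbb P\big(|U(Ax+\zeta)-t|\le\sqrt R\big)\le\mathbb P\big(U(\zeta)>\sqrt R\big)+CR^{-1/2}.$$
So with probability tending to one, all pairwise differences of the $U(\xi_n^i)$ exceed $\sqrt R$ in absolute value. The expected number of selected walkers that differ from the best one is then at most $N^2e^{-\sqrt R}$.

For claim 2, all walkers start from one point. By (15), the best one minimises $\chi_n^i+U(\zeta_n^i)/m_{n-1}$. With probability tending to one it also minimises $\chi_n^i$. Now apply claim 1.

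Define
$$H_n=\{m_{n-2}\ge R,\ m_{n-1}\ge R,\ m_n-m_{n-1}\ne J_n\},\qquad I_n=J_n-2\Xi_n1_{H_n}.$$
By claims 1 and 2, $\mathbb P(H_n\mid\hat{\mathcal F}_{n-2})\to0$ uniformly as $R\to\infty$. By Cauchy–Schwarz we can fix $R$ so that $\mathbb E[I_n\mid\hat{\mathcal F}_{n-2}]\ge\mu/2$. We always have $m_n-m_{n-1}\ge-\Xi_n$. Hence
$$m_n-m_{n-1}\ge I_n\qquad\text{whenever }m_{n-2},m_{n-1}\ge R.\tag{16}$$

Along even $n$, and along odd $n$, the variables $I_n-\mathbb E[I_n\mid\hat{\mathcal F}_{n-2}]$ are martingale differences with conditional variances at most $9\,\mathbb E\Xi_1^2$. Apply the Hájek–Rényi inequality for martingales to both sequences. It gives a constant $L$, independent of $k$, such that with probability at least $\frac34$ given $\mathcal F_k$,
$$\sum_{j=k+2}^nI_j\ge\frac\mu4(n-k)-L\qquad\text{for all }n\ge k+2.$$
Increase $L$ so that $\mathbb P(\Xi_{k+1}\le L)\ge\frac34$, and let $O=\{x_1>R+2L\}$.

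Suppose that all $\xi_k^i$ lie in $O$ and that both events occur, which has conditional probability at least $\frac12$. Then $m_k,m_{k+1}\ge R+L$. By induction, (16) gives $m_n\ge R+\mu(n-k)/4$ for all $n\ge k+2$. Finally, $\min_i|\xi_{n+1}^i|\ge m_n-\Xi_{n+1}$, and $\Xi_n=o(n)$ almost surely. So $\mathrm{Esc}$ occurs, and Lemma 12 applies. ∎
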